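\documentclass{amsart}
\title{Periods and the number of curves on Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cnums}{{\mathbf C}}
\newcommand{\qnums}{{\mathbf Q}}
\newcommand{\znums}{{\mathbf Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\point}{\text{pt.}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sieg}{\mathfrak{H}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\pf}{{\sc Proof: }}

\begin{document}

\begin{abstract}
Bryan and Leung found the generating functions for genus $g$ curves in a
primitive class on an Abelian surface, both for curves through $g$ points and
for curves in a fixed linear system through $g-2$ points. We give a short
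classical proof. The first number is the degree of a covering map, so it can be
read off from one fiber. The covering property comes from a count of equations
on period matrices, one of which is redundant because a period matrix is
symmetric. The second number follows from the first by the binomial theorem.
No virtual class enters, and on a generic surface every curve counts once.

An appendix identifies these numbers with the Gromov-Witten invariants of the
twistor family. This gives the theorem in its original form, for every Abelian
surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

Fix a complex Abelian surface $X$ together with a curve $C\subset X$ whose
homology class is primitive, and write
$$
C\cdot C=2d,\qquad d=n+g-1,
$$
with $g\geq 1$ and $n\geq 0$. Two counting problems are attached to these data.
The first asks for the number $N_{g,n}$ of irreducible curves of geometric
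genus $g$ that are homologous to $C$ and contain $g$ generic points. The
second, for $g\geq 2$, asks for the number $N^{FLS}_{g,n}$ of irreducible
curves of geometric genus $g$ that belong to $|C|$ and contain $g-2$ generic
points. Bryan and Leung \cite{BL} solved both problems by means of
Gromov-Witten invariants for the twistor family of $X$. Our purpose is to give
a simpler proof of their theorem.

Put $D=q\frac{d}{dq}$, $\sigma(k)=\sum_{m|k}m$, and
$G_{2}=-\frac{1}{24}+\sum_{k\geq 1}\sigma(k)q^{k}$.

\begin{thm}[Main theorem]\label{thm: main}
For a generic pair $(X,C)$, with each curve counted once, we have
\begin{eqnarray}
\sum_{n=0}^{\infty}N_{g,n}q^{n+g-1}&=&g(DG_{2})^{g-1},\label{eqn: N}\\
\sum_{n=0}^{\infty}N^{FLS}_{g,n}q^{n+g-1}&=&(g-1)^{-1}D\bigl((DG_{2})^{g-1}\bigr)
\label{eqn: NFLS}\\
&=&(DG_{2})^{g-2}D^{2}G_{2}.\nonumber
\end{eqnarray}
For every pair $(X,C)$, the same formulas hold for the Gromov-Witten invariants
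which serve in \cite{BL} as the definitions of $N_{g,n}$ and $N^{FLS}_{g,n}$.
\end{thm}

A generic pair is one that avoids a certain countable union of proper
subvarieties of the moduli space. The curves being counted need not be nodal
even then \cite{KL}, so the absence of multiplicities is slightly more than is
stated in \cite{BL}. In terms of coefficients, the formulas say that
$$
N_{g,n}=g\sum_{\substack{k_{1}+\dots+k_{g-1}=d\\ k_{i}\geq 1}}\
\prod_{i=1}^{g-1}k_{i}\sigma(k_{i}),
\qquad
N^{FLS}_{g,n}=\frac{d}{g(g-1)}\,N_{g,n}.
$$
For instance, $N_{3,1}=3(1\cdot 6+6\cdot 1)=36$ and $N_{3,1}^{FLS}=18$.

Equation \ref{eqn: NFLS} began as a conjecture of G\"ottsche \cite{Go}, and its
genus two case is due to him and to Debarre \cite{De}. Since \cite{BL}, the
formulas have been recovered or generalized in several ways. Bryan, Oberdieck,
Pandharipande, and Yin \cite{BOPY} use reduced virtual classes and a
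degeneration formula. G\"ottsche and Shende \cite{GS} use relative Hilbert
schemes and moduli of sheaves. Blomme \cite{Bl} uses tropical curves and
Nishinou's correspondence theorem.

The combinatorial part of \cite{BL} is easy. On a product of two elliptic
curves, the stable maps through $g$ points can be listed by hand. What needs
machinery is the claim that this list says something about other surfaces.
Curves of genus $g$ on $X$ move in $g$ dimensions, but the usual deformation
theory of maps guarantees only $g-1$. The twistor family, or its algebraic
counterpart the reduced obstruction theory, is there to supply the missing
dimension.

On an Abelian surface that dimension has an elementary source. Up to
translation, a map from a curve to $X$ is a homomorphism from the Jacobian of
the curve. Its existence is a system $AP=B$ of $2g$ equations on the period
matrix $P$. Since $P$ is symmetric, one equation follows from the others. We
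deduce that the evaluation map, taken over the moduli space of polarized
surfaces, is a covering near the product surface. The list is one fiber of this
covering, and so its length is the generic count.

This argument replaces the invariants for families, their invariance under
deformations and diffeomorphisms, the determination of the contribution of each
nodal map, and the separate proof of enumerativity. To fix the linear system,
\cite{BL} proves an analytic theorem on $\pic^{0}(X)$ and then makes a second,
oriented, enumeration of maps meeting four loops. We replace both steps by one
intersection number on $X\times|C|$ (Equation \ref{eqn: binomial}). Virtual
classes occur only in the appendix, where we compare with a definition that
involves them.

Several ingredients are borrowed. The product surface and the list in
Section~\ref{sec: computing} are those of Bryan and Leung. The closest
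precedent for Theorem~\ref{thm: etale} is a smoothness result of Zahariuc
\cite[\S 2.2]{Za}, which he derives from the reduced obstruction theory of Kool
and Thomas. Deforming a rigid map by bounding a dimension from below is a
familiar device for $K3$ surfaces \cite{BHT}, and our count of equations is
akin to the one used by Colombo and Pirola \cite{CP} for non-simple Jacobians.
The factor $d^{2}$ that relates translation classes to a linear system is
standard \cite{De,Go,BOPY}. Lemma~\ref{lem: vanishing} is a form of the abelian
vanishing relation of \cite{BOPY}. We prove all of these statements in the form
in which we use them.

Section~\ref{sec: families} constructs the covering. Section~\ref{sec: numbers}
expresses $N_{g,n}$ and $N_{g,n}^{FLS}$ in terms of its degree, and
Section~\ref{sec: computing} computes the degree. The comparison with
Gromov-Witten invariants is left to the appendix.

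\section{Stable maps for families}\label{sec: families}

We assume $d\geq 1$ until the end of Section~\ref{sec: computing}. Then $C$ is
ample of type $(1,d)$. Write $\beta$ for its homology class and $\ell$ for the
Poincar\'e dual of $\beta$.

We recall the moduli space of such pairs \cite[Chapter 8]{CAV}. Let $\Sieg$ be
the Siegel upper half space of $2\times 2$ matrices. For $\tau\in\Sieg$ put
$$
\Pi_{\tau}=\bigl(\operatorname{diag}(1,d)\ \ \tau\bigr),\qquad
X_{\tau}=\cnums^{2}/\Pi_{\tau}\znums^{4}.
$$
Identify $H_{1}(X_{\tau},\znums)$ with $\znums^{4}$. A single constant class
$\ell$ is then a polarization of type $(1,d)$ on all the $X_{\tau}$, and every
polarized surface of this type arises in this way. Dividing by a suitable
congruence subgroup gives a projective family $\X\to\A$, locally isomorphic to
$\{X_{\tau}\}$, over a smooth irreducible quasi-projective threefold. Its
$g$-th fiber power $\X^{g}$ is smooth and irreducible of dimension $2g+3$.

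Let $\M$ be the moduli space of stable maps $f:(\Sigma,x_{1},\dots,x_{g})\to X$
of arithmetic genus $g$ and class $\beta$, where $X$ runs over the fibers of
$\X$. It is projective over $\A$, and it is a fine moduli space near any map
without automorphisms \cite{FP}. In particular, the evaluation map
$$
ev:\M\to\X^{g},\qquad f\mapsto\bigl(f(x_{1}),\dots,f(x_{g})\bigr)
$$
is proper.

\begin{definition}\label{def: good}
A genus $g$ stable map $f:(\Sigma,x_{1},\dots,x_{g})\to X$ is {\em good} if
\begin{enumerate}
\item $\Sigma$ is of compact type, that is, its dual graph is a tree;
\item $f$ is unramified;
\item $H^{0}\bigl(\Sigma,\omega_{\Sigma}(-x_{1}-\dots-x_{g})\bigr)=0$.
\end{enumerate}
\end{definition}

All three conditions are Zariski open. A good map contracts no component, so
$\Sigma$ has no rational component and is a stable pointed curve. A good map
also has no automorphisms. Indeed, since $f$ is unramified, the fixed locus of
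an automorphism is open as well as closed, and it contains $x_{1}$.

\begin{thm}\label{thm: etale}
The map $ev$ is a local analytic isomorphism at every good map.
\end{thm}

\pf Let $f:\Sigma\to X=X_{\tau_{0}}$ be good. We show that $ev$ is injective on
the Zariski tangent space at $f$, and that $\dim_{f}\M\geq 2g+3$. The first
statement embeds the germ of $\M$ in the smooth $(2g+3)$-dimensional germ of
$\X^{g}$. The second forces this embedding to be an isomorphism.

{\em The tangent space.} Because $f$ is unramified,
$f^{*}\Omega_{X}\to\Omega_{\Sigma}$ is onto, and its kernel is a line bundle.
The dual of the kernel is the normal bundle of $f$, whose sections are the
first order deformations of the unmarked map to $X$. By adjunction the normal
bundle is $\omega_{\Sigma}$. A tangent vector killed by $ev$ moves neither $X$
nor the points $f(x_{i})$. It therefore gives a section of $\omega_{\Sigma}$
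vanishing at every $x_{i}$, and this section is zero by (3). So the unmarked
map does not move. The marked points do not move either, since $f$ is an
immersion at each of them.

{\em The dimension.} Let $\{\Sigma_{s}\}_{s\in K}$ be the Kuranishi family of
the pointed curve $\Sigma=\Sigma_{0}$, over a small polydisc $K$ of dimension
$4g-3$. By (1) the vanishing cycles are homologous to zero, so
$H_{1}(\Sigma_{s},\znums)=H_{1}(\Sigma,\znums)$. Choose a symplectic basis
$a_{1},\dots,a_{g},b_{1},\dots,b_{g}$. Let $\eta_{s}$ be the column of $g$
sections of $\omega_{\Sigma_{s}}$ whose $a$-periods form the identity matrix.
Its $b$-periods form a symmetric matrix $P_{s}$, which is holomorphic in $s$.
The Abel-Jacobi maps
$$
u_{s}:\Sigma_{s}\to\cnums^{g}/(\znums^{g}+P_{s}\znums^{g}),\qquad
u_{s}(x)=\int_{x_{1}}^{x}\eta_{s}
$$
are holomorphic on the total space of the family.\footnote{These facts are
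classical; see \cite[Chapter III]{Fay}. The nodes cause no trouble. Near a node
$vw=t$, a relative differential $\sum c_{ij}v^{i}w^{j}\,dv/v$ with zero period
on the vanishing cycle has the holomorphic primitive
$\sum_{i\neq j}c_{ij}v^{i}w^{j}/(i-j)$.}

For $\tau\in\Sieg$, let $A_{\tau}$ and $B_{\tau}$ be the $2\times g$ matrices
with columns $\Pi_{\tau}f_{*}a_{i}$ and $\Pi_{\tau}f_{*}b_{i}$. Whenever
\begin{equation}\label{eqn: periods}
R:=A_{\tau}P_{s}-B_{\tau}=0,
\end{equation}
the matrix $A_{\tau}$ carries $\znums^{g}+P_{s}\znums^{g}$ into
$\Pi_{\tau}\znums^{4}$. For each $y\in\cnums^{2}$ we then get a stable map
$$
y+A_{\tau}u_{s}:\Sigma_{s}\to X_{\tau}.
$$
Let $z=(z_{1},z_{2})^{t}$ be the coordinates on $\cnums^{2}$. Comparing
$a$-periods gives $f^{*}dz=A_{\tau_{0}}\eta_{0}$. Hence $A_{\tau_{0}}\neq 0$,
and $f$ is itself the map attached to a solution $(0,\tau_{0},y_{0})$ of
Equation \ref{eqn: periods}.

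We claim that one of the $2g$ equations is redundant. By the bilinear formula
for the cup product on $\Sigma$, the upper right entry of the skew $2\times 2$
matrix $A_{\tau}B_{\tau}^{t}-B_{\tau}A_{\tau}^{t}$ is
$$
\sum_{i=1}^{g}(A_{1i}B_{2i}-B_{1i}A_{2i})=\int_{\beta}dz_{1}\wedge dz_{2},
$$
where the integral is taken on $X_{\tau}$. This is zero because $\ell$ has type
$(1,1)$ on $X_{\tau}$. Since $P_{s}$ is symmetric, it follows that
$RA_{\tau}^{t}=A_{\tau}P_{s}A_{\tau}^{t}-B_{\tau}A_{\tau}^{t}$ is symmetric for
all $s$ and $\tau$. In other words,
$$
\sum_{i=1}^{g}(R_{1i}A_{2i}-R_{2i}A_{1i})=0
$$
identically. Some entry of $A_{\tau}$ is non-zero near $\tau_{0}$, so one entry
of $R$ vanishes wherever the other $2g-1$ do. This proves the claim.

The set of solutions in $K\times\Sieg\times\cnums^{2}$ therefore has dimension
at least
$$
(4g-3)+3+2-(2g-1)=2g+3
$$
at $(0,\tau_{0},y_{0})$. The nearby solutions give maps of class $\beta$, by
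continuity, and so they map holomorphically to $\M$. This map is finite-to-one,
because a point of $\M$ locally determines $\tau$ and $y$, and determines $s$
up to the finite automorphism group of the pointed curve $\Sigma$. Hence
$\dim_{f}\M\geq 2g+3$. \qed

\begin{cor}\label{cor: covering}
Let $U\subset\X^{g}$ be the set of points over which every stable map is good.
Then $U$ is Zariski open, and all the fibers of $ev$ over $U$ have the same
finite number $\nu$ of elements.
\end{cor}

\pf The complement of $U$ is the image of a closed set under a proper map. Over
$U$, the map $ev$ is a proper local isomorphism and thus a finite covering.
Finally, $U$ is connected because $\X^{g}$ is irreducible. \qed

\section{Translations and the numbers $N_{g,n}$ and $N_{g,n}^{FLS}$}
\label{sec: numbers}

Theorem \ref{thm: fiber} below, whose proof does not use this section, exhibits
a point of $U$. The image of $U$ in $\A$ is therefore open and dense. We call
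$X$ {\em generic} if it lies in this image and has Picard number one. This
excludes only countably many proper subvarieties of $\A$. Let $X$ be generic
throughout the section. As $\beta$ is primitive, every curve of class $\beta$
is then reduced and irreducible.

For $z=(a,E)\in X\times|C|$, let $C_{z}$ be the translate $E+a$. The
polarization $X\to\pic^{0}(X)$ is an isogeny of degree $d^{2}$, so each curve
of class $\beta$ equals $C_{z}$ for exactly $d^{2}$ values of $z$. For $p\in X$
consider the divisor
$$
H_{p}=\{z\in X\times|C|:\ p\in C_{z}\}.
$$
It is the pullback of the universal divisor of $|C|$ under
$(a,E)\mapsto(p-a,E)$. Its class is therefore the ample class $\ell+h$, where
$h$ is the hyperplane class of $|C|$.

\begin{lemma}\label{lem: degree}
Let $Z\subset X\times|C|$ be closed and reduced, and let $p_{1},\dots,p_{m}$ be
generic points of $X$. Then $Z\cap H_{p_{1}}\cap\dots\cap H_{p_{m}}$ is empty
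if $\dim Z<m$ and infinite if $\dim Z>m$. If $\dim Z=m$, it has exactly
$\int_{Z}(\ell+h)^{m}>0$ points.
\end{lemma}

\pf The case $\dim Z>m$ and the positivity follow from ampleness. In general,
the scheme-theoretic intersection is a fiber of the projection
$$
I=\{(z,p_{1},\dots,p_{m})\in Z\times X^{m}:\ p_{i}\in C_{z}\text{ for all }i\}
\longrightarrow X^{m}.
$$
The part of $I$ lying over a component of $Z$ of dimension less than $m$ has
dimension less than $2m$, so it misses the generic fiber. Moreover, $I$ is
reduced, since it is flat over $Z$ with reduced fibers $C_{z}^{m}$. If
$\dim Z=m$, generic smoothness shows that the generic fiber is finite and
reduced. Each of its points then contributes $1$ to the intersection number.
\qed

\medskip
Let $V_{k}\subset|C|$ be the set of curves of geometric genus at most $k$. It
is closed, by semicontinuity of the geometric genus.

\begin{thm}\label{thm: numbers}
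For generic $X$ we have $\dim V_{g}\leq g-2$ and
$$
N_{g,n}=\nu,\qquad N_{g,n}^{FLS}=\frac{d}{g(g-1)}\,\nu\quad(g\geq 2).
$$
\end{thm}

\pf Let $p_{1},\dots,p_{g}$ be generic points, so that they are distinct and
define a point of $U$. Suppose that a curve of class $\beta$ and geometric
genus $k\leq g$ passes through them. Normalize it and mark a preimage of each
$p_{i}$. If $k<g$, also attach a contracted curve of genus $g-k$ at an unmarked
point. The result is a stable map in the fiber of $ev$. That fiber is finite
and its maps contract nothing. So there are only finitely many such curves, and
all of them have $k=g$. Lemma \ref{lem: degree}, applied to $X\times V_{g}$ and
to $X\times V_{g-1}$, now gives
\begin{equation}\label{eqn: dimensions}
\dim V_{g}\leq g-2,\qquad \dim V_{g-1}<g-2.
\end{equation}

The $g$-tuples that lie on a genus $g$ curve of class $\beta$ and include one
of its singular points thus form a set of dimension at most $g+(g-1)<2g$. So
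the $p_{i}$ are smooth points of each of our curves, and each curve gives
exactly one stable map. Conversely, the image cycle of a good map is reduced
and irreducible. The domain then has a single component, which is smooth and
maps birationally. Hence $N_{g,n}=\nu$.

Now let $g\geq 2$. Apply Lemma \ref{lem: degree} with $m=g-2$ to
$\{0\}\times V_{g}$ and to $\{0\}\times V_{g-1}$. By (\ref{eqn: dimensions}),
it gives $N_{g,n}^{FLS}=\int_{V_{g}}h^{g-2}$. Applying it with $m=g$ to
$X\times V_{g}$, we obtain
\begin{equation}\label{eqn: binomial}
d^{2}N_{g,n}=\int_{X\times V_{g}}(\ell+h)^{g}
=\binom{g}{2}\int_{X}\ell^{2}\int_{V_{g}}h^{g-2}
=g(g-1)\,d\,N_{g,n}^{FLS}.
\end{equation}
This is the second formula. \qed

\medskip
The next theorem relates these counts to the invariants $\Phi$ of the twistor
family. Their definition and the proof are given in the appendix.

\begin{thm}\label{thm: GW}
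Let $X$ be any Abelian surface, let $C\subset X$ be a curve of primitive class
with $C\cdot C=2g-2+2n$, and let $\gamma_{1},\dots,\gamma_{4}$ be an oriented
basis of $H_{1}(X,\znums)$. Then the genus $g$ invariants in the class of $C$
are equal to the generic counts:
$$
\Phi(\point^{g})=N_{g,n},\qquad
\Phi(\gamma_{1},\gamma_{2},\gamma_{3},\gamma_{4},\point^{g-2})=N_{g,n}^{FLS}
\quad(g\geq 2).
$$
\end{thm}

\section{Computing the degree}\label{sec: computing}

It remains to examine one fiber of $ev$, and we take the one used in \cite{BL}.
Let $S$ and $F$ be non-isogenous elliptic curves. On $X=S\times F$ the class
$\beta=[S]+d[F]$ is primitive and ample with square $2d$, so this pair occurs
in $\X$. Choose points $p_{i}=(s_{i},t_{i})$, $1\leq i\leq g$, with the $s_{i}$
distinct and the $t_{i}$ distinct. We call the curves $S\times\{t\}$ horizontal
and the curves $\{s\}\times F$ vertical.

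\begin{thm}\label{thm: fiber}
The point $(p_{1},\dots,p_{g})$ lies in $U$, and
$$
\nu=g\sum_{\substack{k_{1}+\dots+k_{g-1}=d\\ k_{i}\geq 1}}\
\prod_{i=1}^{g-1}k_{i}\sigma(k_{i}).
$$
\end{thm}

\pf Let $f:\Sigma\to X$ lie in the fiber. The projection of $\Sigma$ to $S$ has
degree one, so exactly one component dominates $S$, and it does so
birationally. Every map $S\to F$ is constant, so the image of this component is
horizontal. Every other non-contracted component has a vertical image.

A horizontal or vertical curve contains at most one $p_{i}$. Hence there are at
least $g$ non-contracted components, and each has positive geometric genus.
But $g$ is the sum of the geometric genera of all the components and the first
Betti number of the dual graph. So the dual graph is a tree, there are exactly
$g$ non-contracted components, all smooth of genus one, and any other component
is rational. Moreover, each $p_{i}$ lies on exactly one of the $g$ images, and
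these images are distinct.

Suppose that $\Sigma$ has a maximal connected contracted subcurve. It is a tree
of rational curves, and it meets each non-contracted component at most once. If
it maps to some $p_{i}$, it has one point of attachment and at most one marked
point. Otherwise it has no marked point and at most two points of attachment,
since no three of the images meet. Both cases violate stability, so nothing is
contracted.

Thus $\Sigma$ is a copy of $S$ with $g-1$ disjoint elliptic tails, and the
tails are unramified covers of distinct vertical curves. Horizontal and
vertical curves are transverse, so $f$ is unramified at the nodes as well. A
section of $\omega_{\Sigma}$ consists of a holomorphic $1$-form on each
component. Each component is elliptic and carries a marked point, so a section
vanishing at all the $x_{i}$ is zero. Hence $f$ is good.

To specify such a map, we first choose the point $p_{j}$ that lies on the
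horizontal curve, in $g$ ways. We then choose positive degrees $k_{i}$,
$i\neq j$, with sum $d$. The $i$-th tail, based at its node, is a connected
degree $k_{i}$ cover of $(F,t_{j})$. Such based covers have no automorphisms
and correspond to the $\sigma(k_{i})$ sublattices of index $k_{i}$ in
$\znums^{2}$. Finally, $x_{i}$ may be any of the $k_{i}$ points over $p_{i}$.
These choices give each map in the fiber exactly once. \qed

\medskip
{\sc Proof of Theorem \ref{thm: main}:} Since $DG_{2}=\sum_{k}k\sigma(k)q^{k}$,
the number $\nu$ is the coefficient of $q^{d}$ in $g(DG_{2})^{g-1}$. The
operator $D$ multiplies that coefficient by $d$. Theorem \ref{thm: numbers}
therefore gives Equations \ref{eqn: N} and \ref{eqn: NFLS} in every degree
$d\geq 1$.

If $d=0$, then $g=1$ and $n=0$. A curve of square zero is a sum of translates
of an elliptic curve, so the primitive curve $C$ is elliptic and the curves
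homologous to it are its translates. Exactly one of them contains a given
point, so $N_{1,0}=1$, as required. The last assertion of
Theorem~\ref{thm: main} now follows from Theorem \ref{thm: GW}. \qed

\appendix
\section{Proof of Theorem \ref{thm: GW}}\label{appendix}

Choose a flat K\"ahler metric on $X$. The twistor family $T$ consists of the
constant orthogonal complex structures that induce the given orientation. Their
K\"ahler forms make up a round sphere in the space of constant self-dual
$2$-forms. If $z_{1},z_{2}$ are unitary linear coordinates for the given
structure, then the nearby members of $T$ have holomorphic coordinates
\begin{equation}\label{eqn: twistor}
z_{1}+\zeta\bar z_{2},\qquad z_{2}-\zeta\bar z_{1},
\end{equation}
and $T$ is oriented by the complex parameter $\zeta$.

Let $\M_{T}$ be the space of unmarked genus $g$ stable maps of class $\beta$
that are holomorphic for some member of $T$. Write $\pi$ and $e$ for the maps
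from its universal curve to $\M_{T}$ and to $X$. There is a virtual class
$[\M_{T}]^{vir}\in H_{2g}(\M_{T},\qnums)$, and by definition
$$
\Phi(\alpha_{1},\dots,\alpha_{k})=\int_{[\M_{T}]^{vir}}
\pi_{*}e^{*}\alpha_{1}\cup\dots\cup\pi_{*}e^{*}\alpha_{k}
$$
for $\alpha_{i}\in H^{*}(X)$. A cycle in an argument of $\Phi$ stands for its
Poincar\'e dual, and an exponent denotes repetition. Note that an argument
$\alpha$ of degree two just contributes the factor $\int_{\beta}\alpha$. We use
two general properties of the virtual class (see \cite{LT}, and \cite{BL-K3}
for families).
\begin{itemize}
\item[(a)] $\Phi$ is unchanged when the family is deformed.
\item[(b)] Suppose that every $g$-pointed stable map in the family with
$f(x_{i})=p_{i}$ has smooth domain and no automorphisms. Suppose also that at
each such map the linearized Cauchy-Riemann operator is a complex linear
isomorphism, where the map, the pointed domain, and the member of the family
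vary subject to $f(x_{i})=p_{i}$. Then $\Phi(\point^{g})$ is the number of
these maps.
\end{itemize}

If $d\geq 1$, we join $X$ to a generic surface by a path in $\Sieg$ and choose
flat K\"ahler metrics along the path. By (a), we may assume that $X$ is
generic. If $d=0$ we leave $X$ alone; stability then shows that the only
pointed stable map through $p_{1}$ is the inclusion of a translate of $C$. In
both cases the following facts hold for the given complex structure. The stable
maps through $g$ generic points are good, have smooth domains, and number
$N_{g,n}$. The curves of class $\beta$ and geometric genus at most $g$ form a
compact family of dimension at most $g$.

\medskip
{\sc The point conditions:} Suppose that a member of $T$ with K\"ahler form
$\omega'$ has a holomorphic curve of class $\beta$. By Wirtinger's inequality,
$\omega'$ is a positive maximum of the linear function
$\omega\mapsto\int_{\beta}\omega$ on the sphere $T$. Such a maximum is unique.
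So every map in $\M_{T}$ is holomorphic for the given complex structure.

We check the hypothesis of (b) at a good map $f=(f_{1},f_{2})$ with smooth
domain. By (\ref{eqn: twistor}), the Cauchy-Riemann equations of the family are
$$
\dbar f_{1}+\zeta\,\dbar\bar f_{2}=0,\qquad
\dbar f_{2}-\zeta\,\dbar\bar f_{1}=0.
$$
Their linearization at $(f,0)$ is complex linear. It takes the vector fields on
$\Sigma$ vanishing at the $x_{i}$, together with the deformations of the
pointed domain, isomorphically onto $\Omega^{0,1}(T\Sigma)$. We may therefore
pass to the normal bundle, which we identify with $\omega_{\Sigma}$ by
$(w_{1},w_{2})\mapsto w_{1}df_{2}-w_{2}df_{1}$. The operator becomes
$$
(\eta,\zeta)\mapsto\dbar\eta+
\zeta\,(d\bar f_{1}\wedge df_{1}+d\bar f_{2}\wedge df_{2}),
$$
where $\eta$ is a $(1,0)$-form vanishing at the $x_{i}$. By Definition
\ref{def: good}(3), a unique holomorphic $1$-form takes any prescribed values
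at the $x_{i}$. So $\dbar$ maps the space of these $\eta$ isomorphically onto
the $2$-forms of integral zero. The coefficient of $\zeta$ is a non-zero
constant times the area form, so its integral is not zero. The operator is thus
an isomorphism, and (b) gives $\Phi(\point^{g})=N_{g,n}$.

\medskip
{\sc The loop conditions:} These reduce to point conditions by the following
relation, in which $\iota_{v}$ denotes contraction with $v$.

\begin{lemma}\label{lem: vanishing}
Let $v$ be a constant vector field on $X$, and let $\alpha_{1},\dots,\alpha_{k}$
be constant forms of total degree $2g+2k+1$. Then
$$
\sum_{j=1}^{k}(-1)^{\deg\alpha_{1}+\dots+\deg\alpha_{j-1}}\,
\Phi(\alpha_{1},\dots,\iota_{v}\alpha_{j},\dots,\alpha_{k})=0.
$$
\end{lemma}

\pf Let $Y\subset X^{k}$ be the set of $k$-tuples lying on a common curve of
class $\beta$ and geometric genus at most $g$. It is a closed subvariety of
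dimension at most $g+k$, and it is invariant under the diagonal action of $X$.
The $k$-th fiber power of the universal curve over $\M_{T}$ maps into $Y$. By
the projection formula, $\Phi$ with $k$ arguments is therefore the evaluation
of their cross product on a fixed element of $H_{2g+2k}(Y,\qnums)$. Such an
element is a combination of $(g+k)$-dimensional components of $Y$.

The form $\alpha=\alpha_{1}\times\dots\times\alpha_{k}$ restricts to zero on
the smooth part of $Y$, because its degree is too large. The diagonal vector
field $(v,\dots,v)$ is tangent to $Y$, so the contraction of $\alpha$ with it
also restricts to zero. Expanding this contraction gives the relation. \qed

\medskip
Let $\mu$ be the constant volume form of total volume one, which is dual to a
point. Let $v_{i}$ be the constant vector field given by the lattice vector
$\gamma_{i}$, and put $\xi_{i}=\iota_{v_{i}}\mu$. Then $\xi_{i}$ is dual to
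$\gamma_{i}$ up to a sign independent of $i$. This sign is harmless, since the
loops occur in even number. Regarding $\ell$ as a constant form, we have
$$
\int_{\beta}\iota_{v_{j}}\xi_{i}=\ell(v_{i},v_{j})=:\ell_{ij}.
$$
Write $\Phi_{ij}=\Phi(\xi_{i},\xi_{j},\mu^{g-1})$. The lemma, applied to
$v_{j}$ and the arguments $(\xi_{i},\mu^{g})$, gives
\begin{equation}\label{eqn: two loops}
g\,\Phi_{ij}=\ell_{ij}\,\Phi(\mu^{g})=\ell_{ij}N_{g,n}.
\end{equation}
For $g\geq 2$, applied to $v_{4}$ and $(\xi_{1},\xi_{2},\xi_{3},\mu^{g-1})$, it
gives
$$
(g-1)\,\Phi(\xi_{1},\xi_{2},\xi_{3},\xi_{4},\mu^{g-2})
=\ell_{14}\Phi_{23}-\ell_{24}\Phi_{13}+\ell_{34}\Phi_{12}.
$$
Since
$\ell_{14}\ell_{23}-\ell_{24}\ell_{13}+\ell_{34}\ell_{12}
=\frac{1}{2}\int_{X}\ell^{2}=d$, we conclude from Theorem \ref{thm: numbers}
that
$$
\Phi(\gamma_{1},\gamma_{2},\gamma_{3},\gamma_{4},\point^{g-2})
=\frac{d}{g(g-1)}\,N_{g,n}=N_{g,n}^{FLS}.
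$$
This proves Theorem \ref{thm: GW}. \qed

\medskip
Equation \ref{eqn: two loops} also gives the auxiliary invariants
$N^{ij}_{g,n}=\Phi_{ij}$ of \cite{BL}. For
$\beta=\gamma_{1}\wedge\gamma_{2}+d\,\gamma_{3}\wedge\gamma_{4}$ we have
$\ell_{12}=d$ and $\ell_{34}=1$, and the other $\ell_{ij}$ with $i<j$ vanish.
The corresponding generating functions are $D((DG_{2})^{g-1})$,
$(DG_{2})^{g-1}$, and $0$.

\end{document}
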